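\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\nm}[2]{\Vert #1\Vert _{#2}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\op}{\operatorname{Op}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cdo}{\,\cdot\,}
\newcommand{\GS}{\mathcal S_{1/2}}
\newcommand{\cK}{\mathcal K}
\newcommand{\sH}{\mathscr H}
\newcommand{\sI}{\mathscr I}
\newcommand{\sP}{\mathscr P}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\bq}{{\boldsymbol q}}
\newcommand{\bs}{{\boldsymbol s}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\title[Schatten-von Neumann properties without Gabor frames]
{Schatten-von Neumann and continuity properties for
pseudo-differential operators, without Gabor frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

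\begin{document}

\begin{abstract}
We give short proofs of Toft's Schatten-von Neumann and continuity theorems
for pseudo-differential operators with symbols in modulation spaces, for all
Lebesgue parameters in $(0,\infty]$ and all moderate weights. The operators
are not discretized. Instead we apply H\"older's inequality to their kernels
with respect to Gaussian wave packets.
\end{abstract}

\maketitle

\section{Introduction}

An operator belongs to the Schatten-von Neumann class $\sI_p$ when its singular
values are $p$-summable. Small values of $p$ mean rapid approximation by
operators of finite rank. One therefore wants to compare the class $s_{t,p}$ of
symbols $a$ with $\op_t(a)\in\sI_p$ to explicit function spaces, for every $p>0$.
(The notation is explained in Section \ref{sec1}.)

Modulation spaces are well suited to this purpose. One has
\begin{equation}\label{intro1}
M^{p,\min(p,p')}\subseteq s_{t,p}\subseteq M^{\max(p,1),\max(p,p')},
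\qquad 0<p\le\infty .
\end{equation}
For $p\ge1$ this goes back to \cite{Sj,GH,To04}. The full range, with general
moderate weights, is due to Toft \cite[Theorem 3.4]{To17}. The same paper
contains a continuity theorem for symbols in $M^{p,q}$,
\cite[Theorem 3.1]{To17}. A special case is
\begin{equation}\label{intro2}
\op_t(a):M^{p_1,q_1}\to M^{p_1,q_1}
\quad\text{when}\quad a\in M^{\infty,q},\ q\le\min(1,p_1,q_1).
\end{equation}

In \cite{To17} the operator is turned into a matrix. The matrix is factorized
into Hilbert-Schmidt matrices, and the gaps between the exponents $2/N$ are
filled by real interpolation. The shortest earlier route to the case $p\le1$
that we know of is in \cite{To19}. There one expands into rank-one operators and
sums by a $p$-triangle inequality, which also gives nuclearity. Both routes rest
on the Gabor frame theory for quasi-Banach modulation spaces in \cite{GaSa,To15}.
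That theory requires well localized dual windows, together with sampling and
synthesis estimates below the exponent one.

\medskip

In this paper we prove both theorems in full generality, without that theory.
They appear as Theorems \ref{thmS} and \ref{thmC}, and the two proofs are
independent of each other.

To see the idea, let the weights be trivial, let $T=\op_t(a)$, and let $\phi_X$
be the Gaussian wave packet at the point $X$ in phase space. For all
$p\in(0,2]$ at once, the first inclusion in \eqref{intro1} is the chain
\begin{equation}\label{intro3}
\nm T{\sI_p}^p
\le\int\nm{T\phi_Y}{L^2}^p\,d\mu(Y)
\lesssim\iint|(T\phi_Y,\phi_X)|^p\,d\mu(X)d\mu(Y)
\asymp\nm a{M^{p,p}}^p .
\end{equation}
The first step is H\"older's inequality. The second is the embedding
$M^{p,p}\subseteq L^2$, applied to the single function $T\phi_Y$. The third is a
change of variables. For $p\ge2$ both inequalities are reversed, which gives the
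second inclusion in \eqref{intro1}. The remaining cases follow from one
application of the Riesz-Thorin theorem to finite sums.

Thus we need no discrete frames, no matrix factorization, no triangle inequality
in $\sI_p$, no interpolation below the exponent one, and no reduction to $t=0$.
No result on quasi-Banach modulation spaces is quoted. Even the embeddings and
the independence of the window are proved, in Lemma \ref{lemW}. We do not revisit
the sharpness results or the applications in \cite{To17}.

\medskip

The individual ingredients have a history, and our contribution is to combine
them so that the discretization disappears. The first inequality in
\eqref{intro3} is of Berezin-Lieb type \cite{Be}, and is familiar on Fock spaces
\cite{Zhu}. For orthonormal bases it is classical \cite{Mc}. For discrete frames
it is given by Hu, Khoi and Zhu \cite[Theorems A and B]{HKZ}, and Bishop
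\cite{Bi} used frame estimates of this kind for pseudo-differential operators in
the Banach space case. These are the closest precedents for Section \ref{sec2}.

The statement of Lemma \ref{lemW} is known from \cite{GaSa,To15}, and our proof
borrows the absorption device of Fefferman and Stein \cite{FS}. The identity
behind Lemma \ref{lemK} is standard (see \cite{Gr06} for the Weyl case), and
Lemma \ref{lemHY} is a Hausdorff-Young inequality in the spirit of Russo
\cite{Ru}. Lemma \ref{lemP} is a Fock space estimate. Compare
\cite[Lemma 2.3]{GaSa}, and \cite[Lemma 2.4]{HLW}, where such an estimate is used
for operators on Fock spaces with exponent below one. Continuity is also studied
through analytic kernels in \cite{TT}.

\section{Preliminaries}\label{sec1}

In this section we fix the notation and prove two lemmas which are used for both
theorems. We write $A\lesssim B$ when $A\le CB$, where $C$ may depend on the
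dimension, $t$, the exponents, the weights and the windows. We write $A\asymp B$
when $A\lesssim B\lesssim A$. The conjugate exponent $p'$ has its usual meaning
for $p\ge1$, and $p'=\infty$ for $p<1$.

\subsection{Weights and mixed quasi-norms}

Points in $\rr{2d}$ are denoted by $X=(x,\xi)$, $Y=(y,\eta)$ and $Z=(z,\zeta)$.
Lebesgue quasi-norms and convolutions on $\rr{2d}$ refer to the measure
$d\mu(X)=(2\pi)^{-d}\,dxd\xi$.

The class $\sP_E(\rr n)$ of moderate weights consists of the positive measurable
functions $\omega$ such that, for some $R>0$,
\begin{equation}\label{mod}
\omega(X+Z)\lesssim\omega(X)e^{R|Z|},\qquad X,Z\in\rr n .
\end{equation}
(This is equivalent to the usual definition, see \cite{Gr07}.)

Let $\bp=(p_1,\dots,p_n)\in(0,\infty]^n$, and let $\sigma$ be a permutation of
the $n$ variables. The quasi-norm in $L^\bp_\sigma$ is obtained by taking the
$L^{p_1},\dots,L^{p_n}$ quasi-norms successively, one variable at a time, in the
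order given by $\sigma$. Relations between vectors of exponents are understood
coordinatewise. The permutation plays no role in the proofs, and is omitted
there. H\"older's inequality holds for these quasi-norms, and Minkowski's and
Young's inequalities hold when all exponents are at least one \cite{BP}.

For a kernel $k$ on $\rr{2d}\times\rr{2d}$ we put
$$
\nm k{p,q}=\big\Vert\,\nm{k(X,X-Z)}{L^p(d\mu(X))}\,\big\Vert_{L^q(d\mu(Z))}.
$$
In particular $\nm k{p,p}=\nm k{L^p(\mu\otimes\mu)}$.

\subsection{Gelfand-Shilov spaces}

The space $\GS(\rr d)$ consists of the smooth $f$ for which
$|x^\beta\partial^\alpha f(x)|\le Ch^{|\alpha+\beta|}(\alpha!\beta!)^{1/2}$ for
some $C,h>0$. It is an inductive limit of Banach spaces. Its dual $\GS'(\rr d)$
is given the weak$^*$ topology, and is sequentially complete. The extension of
the $L^2$ product is denoted by $(\cdo,\cdo)$.

For a window $\psi\in\GS(\rr d)\setminus0$ and $f\in\GS'(\rr d)$, let
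$$
\psi_X=e^{i\scal\cdo\xi}\psi(\cdo-x)
\quad\text{and}\quad V_\psi f(X)=(f,\psi_X).
$$
The map $X\mapsto\psi_X$ is continuous with values in $\GS$, and a time-frequency
shift of $f$ translates $|V_\psi f|$. We use the following standard facts
\cite{Gr01,GZ,To12}. If $f\in\GS'$ and $g\in\GS$, then
\begin{equation}\label{growth}
\begin{aligned}
|V_\psi f(X)|&\le C_{f,\ep}\,e^{\ep|X|^2}&&\text{for every }\ep>0,\\
|V_\psi g(X)|&\le C_g\,e^{-\ep|X|^2}&&\text{for some }\ep>0,
\end{aligned}
\end{equation}
and Moyal's identity holds:
\begin{equation}\label{moyal}
\nm\psi{L^2}^2\,(f,g)=\int V_\psi f\,\overline{V_\psi g}\,d\mu .
\end{equation}

From now on $\phi(x)=\pi^{-d/4}e^{-|x|^2/2}$ and $V=V_\phi$. Then
$\nm\phi{L^2}=1$ and $|V\phi_Y(X)|=e^{-|X-Y|^2/4}$.

\subsection{Modulation spaces}

Let $\omega\in\sP_E(\rr{2d})$ and $\bp\in(0,\infty]^{2d}$. The modulation space
$M^\bp_{\sigma,(\omega)}(\rr d)$ consists of all $f\in\GS'(\rr d)$ for which the
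quasi-norm $\nm{\omega V_\psi f}{L^\bp_\sigma}$ is finite. We write
$M^{p,q}_{(\omega)}$ when the $L^p$ quasi-norm is taken in $x$, followed by the
$L^q$ quasi-norm in $\xi$. The next lemma shows that the window is immaterial,
and that the spaces increase with $\bp$.

\begin{lemma}\label{lemW}
Let $\psi_1,\psi_2\in\GS(\rr d)\setminus0$, $\omega\in\sP_E(\rr{2d})$ and
$\bp\le\bq$. Then
$$
\nm{\omega V_{\psi_1}f}{L^\bq_\sigma}\lesssim\nm{\omega V_{\psi_2}f}{L^\bp_\sigma},
\qquad f\in\GS'(\rr d).
$$
\end{lemma}

\begin{proof}
Let $r=\min(1,\bp)$, $U_j=|V_{\psi_j}f|$ and $\gamma_c(X)=e^{-c|X|^2}$. By
\eqref{growth} and \eqref{moyal} there is an $\ep>0$, independent of $f$, such
that $U_j\lesssim U_2*\gamma_\ep$ for $j=1,2$. Let $\beta=r\ep/(1+r)$. Since
$r\ep|X|^2+\ep|X-Y|^2\ge\beta|Y|^2$, we get
$$
U_j(X)\gamma_{r\ep}(X)\lesssim I\equiv\int U_2\gamma_\beta\,d\mu<\infty,
\qquad j=1,2 .
$$
Inserting the case $j=2$ into the integral gives
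$$
I\lesssim I^{1-r}\int U_2^r\gamma_\alpha\,d\mu,
\qquad\alpha=\beta-(1-r)r\ep=\frac{r^3\ep}{1+r}>0 .
$$
Hence $U_1(0)^r\lesssim I^r\lesssim\int U_2^r\gamma_\alpha\,d\mu$. We apply this
to the time-frequency shifts of $f$ and use \eqref{mod}, to obtain
$$
(\omega U_1)^r\lesssim(\omega U_2)^r*(e^{rR|\cdo|}\gamma_\alpha).
$$
The last factor lies in every mixed Lebesgue space, and $1\le\bp/r\le\bq/r$.
Young's inequality finishes the proof.
\end{proof}

Given $\omega_1,\omega_2\in\sP_E(\rr{2d})$, we put
$$
J_jf=\omega_jVf\quad\text{and}\quad\sH_j=M^{2,2}_{(\omega_j)}(\rr d),\qquad j=1,2 .
$$
Then $\sH_j$ is a Hilbert space \cite[Chapter 11]{Gr01}, and we norm it so that
$J_j:\sH_j\to L^2(\mu)$ is an isometry.

\subsection{Pseudo-differential operators}

Let $t\in\mathbf R$ and $a\in\GS'(\rr{2d})$. The operator
$$
\op_t(a)f(x)=(2\pi)^{-d}\iint a((1-t)x+ty,\xi)f(y)e^{i\scal{x-y}\xi}\,dyd\xi
$$
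from $\GS$ to $\GS'$ is defined by $(\op_t(a)f,g)=(2\pi)^{-d/2}(a,W^t_{g,f})$,
where
$$
W^t_{g,f}(u,v)=(2\pi)^{-d/2}\int g(u+ts)\overline{f(u-(1-t)s)}e^{-i\scal sv}\,ds .
$$
To $T=\op_t(a)$ we attach the kernel
\begin{equation}\label{kdef}
k(X,Y)=\frac{\omega_2(X)}{\omega_1(Y)}\,(T\phi_Y,\phi_X).
\end{equation}
Let $T^*:\GS\to\GS'$ be the formal adjoint of $T$. Then \eqref{moyal}, applied to
$T^*\phi_X$ and $f$, gives
\begin{equation}\label{rep}
J_2Tf(X)=\int k(X,Y)J_1f(Y)\,d\mu(Y),\qquad f\in\GS .
\end{equation}

The weight $\omega_0\in\sP_E(\rr{4d})$ of the symbol will satisfy one of the
conditions
\begin{align}
\omega_2(X)/\omega_1(Y)&\lesssim\omega_0(\kappa(X,Y)),\label{w1}\\
\omega_2(X)/\omega_1(Y)&\asymp\omega_0(\kappa(X,Y)),\label{w2}
\end{align}
where
$$
\kappa(X,Y)=((1-t)x+ty,\ t\xi+(1-t)\eta,\ \xi-\eta,\ y-x).
$$

\begin{lemma}\label{lemK}
Let $p,q\in(0,\infty]$. If \eqref{w1} holds, then
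$\nm k{p,q}\lesssim\nm a{M^{p,q}_{(\omega_0)}}$. If \eqref{w2} holds, then
$\nm k{p,q}\asymp\nm a{M^{p,q}_{(\omega_0)}}$.
\end{lemma}

\begin{proof}
The Gaussian $\Phi=W^t_{\phi,\phi}$ belongs to $\GS(\rr{2d})\setminus0$, and we
use it as window for $a$. Replacing $s$ by $s+x-y$ in the integral which defines
$W^t_{\phi_X,\phi_Y}$ shows that $W^t_{\phi_X,\phi_Y}=c\,\Phi_{\kappa(X,Y)}$,
where $|c|=1$. Hence
$$
|(T\phi_Y,\phi_X)|=(2\pi)^{-d/2}|V_\Phi a(\kappa(X,Y))| .
$$
Since $\kappa(X,X-Z)=(x-tz,\xi-(1-t)\zeta,\zeta,-z)$, the result follows by a
translation in $X$ and a rotation in $Z$.
\end{proof}

\subsection{Schatten-von Neumann classes}

A compact operator $T:\sH_1\to\sH_2$ has a singular value expansion
\begin{equation}\label{svd}
T=\sum_j\lambda_j(\cdo,e_j)_{\sH_1}f_j ,
\end{equation}
where $\lambda_j\ge0$, and $\{e_j\}$ and $\{f_j\}$ are orthonormal. For
$p<\infty$, the class $\sI_p$ consists of those compact $T$ for which
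$\nm T{\sI_p}=\nm{\{\lambda_j\}}{\ell^p}$ is finite. The class $\sI_\infty$
consists of all bounded operators, with the operator norm. We let
$s_{t,p}(\omega_1,\omega_2)$ be the set of $a\in\GS'(\rr{2d})$ such that
$\op_t(a)$ extends to an element of $\sI_p$, with quasi-norm
$\nm{\op_t(a)}{\sI_p}$.

\section{Schatten-von Neumann properties for pseudo-differential operators}
\label{sec2}

In this section we prove the weighted form of \eqref{intro1}, which is
\cite[Theorem 3.4]{To17}.

\begin{thm}\label{thmS}
Let $t\in\mathbf R$, and let $\omega_1,\omega_2\in\sP_E(\rr{2d})$ and
$\omega_0\in\sP_E(\rr{4d})$ satisfy \eqref{w2}. Let $p,p_j,q_j\in(0,\infty]$
satisfy
$$
p_1\le p,\quad q_1\le\min(p,p'),\quad p_2\ge\max(p,1),\quad q_2\ge\max(p,p').
$$
Then
$$
M^{p_1,q_1}_{(\omega_0)}(\rr{2d})\subseteq s_{t,p}(\omega_1,\omega_2)
\subseteq M^{p_2,q_2}_{(\omega_0)}(\rr{2d}),
$$
and
$$
\nm a{M^{p_2,q_2}_{(\omega_0)}}\lesssim\nm a{s_{t,p}(\omega_1,\omega_2)}
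\lesssim\nm a{M^{p_1,q_1}_{(\omega_0)}} .
$$
\end{thm}

Two lemmas are needed. The first one deals with the weights. Let
$$
\theta_Y=\phi_Y/\omega_1(Y)\quad\text{and}\quad
\widetilde e(Y)=(e,\theta_Y)_{\sH_1},\qquad e\in\sH_1 .
$$
Then \eqref{kdef} says that $k(\cdo,Y)=J_2T\theta_Y$.

\begin{lemma}\label{lemF}
We have $\nm{\theta_Y}{\sH_1}\lesssim1$ and
$\nm e{\sH_1}\le\nm{\widetilde e}{L^2}\lesssim\nm e{\sH_1}$. In particular, $\GS$
is dense in $\sH_1$.
\end{lemma}

\begin{proof}
By \eqref{mod} we have $|J_1\theta_Y(X)|\lesssim G(X-Y)$, where
$G(Z)=e^{R|Z|-|Z|^2/4}$. Hence $\nm{\theta_Y}{\sH_1}\lesssim\nm G{L^2}$ and
$|\widetilde e|\lesssim G*|J_1e|$, which gives both upper bounds. By
\eqref{moyal},
$$
J_1e(X)=\int J_1e(Y)\,J_1\theta_Y(X)\,d\mu(Y).
$$
Multiplying by $\overline{J_1e(X)}$ and integrating, we get
$$
\nm e{\sH_1}^2=\int J_1e\,\overline{\widetilde e}\,d\mu
\le\nm e{\sH_1}\nm{\widetilde e}{L^2}.
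$$
This is the lower bound. It shows that only $e=0$ is orthogonal to every
$\theta_Y$.
\end{proof}

\begin{lemma}\label{lemHY}
Let $1\le p\le2$, let $v_1,\dots,v_N$ be orthonormal in $L^2(\mu)$, and let
$\nm{u_j}{L^2}\le1$. Then $S_b(X,Y)=\sum_{j=1}^Nb_jv_j(X)\overline{u_j(Y)}$
satisfies
$$
\nm{S_b}{p,p'}\le\nm b{\ell^p},\qquad b\in\mathbf C^N .
$$
\end{lemma}

\begin{proof}
For $p=1$ this is the Cauchy-Schwarz inequality, and for $p=2$ it follows from
the orthogonality of the $v_j$. Thus the linear map $b\mapsto S_b(X,X-Z)$ is a
contraction from $\ell^1$ to $L^{1,\infty}$ and from $\ell^2$ to $L^{2,2}$, the
targets being mixed Lebesgue spaces. By the Riesz-Thorin theorem for mixed norms
\cite[Section 7]{BP}, it is a contraction from $\ell^p$ to $L^{p,p'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmS}]
Let $T=\op_t(a)$. We shall prove
\begin{align}
\nm T{\sI_p}&\lesssim\nm k{p,p},&&0<p\le2,\label{A}\\
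\nm k{p,p}&\lesssim\nm T{\sI_p},&&2\le p\le\infty,\label{B}\\
\nm k{p,p'}&\lesssim\nm T{\sI_p},&&1\le p\le2,\label{C}\\
\nm T{\sI_p}&\lesssim\nm k{p,p'},&&2\le p\le\infty,\label{D}
\end{align}
assuming in each case that the right-hand side is finite. The theorem then
follows from Lemmas \ref{lemW} and \ref{lemK}. For its second inclusion with
$p<1$, one uses \eqref{C} with $p=1$ and $\nm T{\sI_1}\le\nm T{\sI_p}$.

\smallskip

\emph{Boundedness and compactness.}
In the cases \eqref{A} and \eqref{D}, Lemmas \ref{lemW} and \ref{lemK} show that
$\nm k{r,r'}<\infty$, where $r=\max(p,2)$. H\"older's inequality and Lemma
\ref{lemHY} with $N=1$ give
$$
\iint|k(X,Y)u(Y)v(X)|\,d\mu(X)d\mu(Y)\le\nm k{r,r'}\nm u{L^2}\nm v{L^2}.
$$
So the integral operator $\cK$ with kernel $k$ has norm at most $\nm k{r,r'}$ on
$L^2(\mu)$. By \eqref{rep} and density, $T$ extends to a bounded operator from
$\sH_1$ to $\sH_2$, with $J_2T=\cK J_1$. This proves \eqref{D} for $p=\infty$.
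The estimate \eqref{B} for $p=\infty$ follows from Lemmas \ref{lemW} and
\ref{lemF}, since
$\nm{k(\cdo,Y)}{L^\infty}\lesssim\nm{T\theta_Y}{\sH_2}\lesssim\nm T{\sI_\infty}$.

Now let $p<\infty$. In the cases \eqref{A} and \eqref{D}, the truncations of $k$
to large balls are Hilbert-Schmidt kernels which tend to $k$ in $\nm\cdo{r,r'}$.
Hence $\cK$ and $T$ are compact. We may therefore use \eqref{svd} in all four
cases.

\smallskip

\emph{Proof of \eqref{A} and \eqref{B}.}
For $0<s<\infty$ let
$$
m_s(Y)=\Big(\sum_j\lambda_j^s\,|\widetilde e_j(Y)|^2\Big)^{1/s}
\quad\text{and}\quad n_s(Y)=\nm{J_2T\theta_Y}{L^s}.
$$
Then $m_2(Y)=\nm{T\theta_Y}{\sH_2}=n_2(Y)$. Moreover $\nm{n_p}{L^p}=\nm k{p,p}$,
and $\nm{m_p}{L^p}\asymp\nm T{\sI_p}$ by Lemma \ref{lemF}.

By Bessel's inequality,
$\sum_j|\widetilde e_j(Y)|^2\le\nm{\theta_Y}{\sH_1}^2\lesssim1$. Hence H\"older's
inequality shows that $m_s$ increases with $s$, up to constants. By Lemma
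\ref{lemW}, $n_s$ decreases with $s$, up to constants. Thus, uniformly in $Y$,
$$
m_p\lesssim m_2=n_2\lesssim n_p\quad(p\le2),
\qquad
n_p\lesssim n_2=m_2\lesssim m_p\quad(p\ge2).
$$
Taking $L^p$ quasi-norms gives \eqref{A} and \eqref{B}.

\smallskip

\emph{Proof of \eqref{C} and \eqref{D}.}
Since $f\mapsto J_2f(X)$ is continuous on $\sH_2$, we have pointwise
$$
k(X,Y)=\sum_j\lambda_j\,J_2f_j(X)\,\overline{\widetilde e_j(Y)} .
$$
The $J_2f_j$ are orthonormal and $\nm{\widetilde e_j}{L^2}\lesssim1$. So
\eqref{C} follows from Lemma \ref{lemHY} and Fatou's lemma.

For \eqref{D}, let
$S(X,Y)=\sum_{j\le N}\lambda_j^{p-1}J_2f_j(X)\overline{J_1e_j(Y)}$. We have
$\lambda_j=(\cK J_1e_j,J_2f_j)_{L^2(\mu)}$. Hence H\"older's inequality and Lemma
\ref{lemHY} give
$$
\sum_{j\le N}\lambda_j^p=\iint k\,\overline S\,d\mu\,d\mu
\le\nm k{p,p'}\nm S{p',p}
\le\nm k{p,p'}\Big(\sum_{j\le N}\lambda_j^p\Big)^{1/p'} .
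$$
We divide by the last factor and let $N\to\infty$.
\end{proof}

\section{Continuity for pseudo-differential operators}\label{sec3}

In this section we prove the general form of \eqref{intro2}, which is
\cite[Theorem 3.1]{To17}.

\begin{thm}\label{thmC}
Let $t\in\mathbf R$, let $\sigma$ be a permutation of the $2d$ variables, and let
$\omega_1,\omega_2\in\sP_E(\rr{2d})$ and $\omega_0\in\sP_E(\rr{4d})$ satisfy
\eqref{w1}. Let $\bp_1,\bp_2\in(0,\infty]^{2d}$ and $p,q\in(0,\infty]$ satisfy
\begin{equation}\label{exp}
\frac1{\bp_2}-\frac1{\bp_1}=\frac1p+\min\Big(0,\frac1q-1\Big),
\qquad q\le\bp_2\le p .
\end{equation}
If $a\in M^{p,q}_{(\omega_0)}(\rr{2d})$, then $\op_t(a)$ extends uniquely to a
continuous map from $M^{\bp_1}_{\sigma,(\omega_1)}(\rr d)$ to
$M^{\bp_2}_{\sigma,(\omega_2)}(\rr d)$, and
$$
\nm{\op_t(a)f}{M^{\bp_2}_{\sigma,(\omega_2)}}
\lesssim\nm a{M^{p,q}_{(\omega_0)}}\nm f{M^{\bp_1}_{\sigma,(\omega_1)}} .
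$$
\end{thm}

When $\max(\bp_1)=\infty$, the space $\GS$ is not dense in the domain, and
uniqueness has to be interpreted. It then refers to extensions $T$ which are
weak$^*$ continuous, in the sense that $Tf_n\to Tf$ in $\GS'$ whenever
$f_n\to f$ in $\GS'$ and $\{f_n\}$ is bounded in the domain.

The following two lemmas handle $q\le1$ and $q>1$, respectively. The second one
is the usual factorization of a mixed Lebesgue space.

\begin{lemma}\label{lemP}
If $0<q\le1$ and $f,h\in\GS'(\rr d)$, then
$\nm{Vf\cdot Vh}{L^1}\lesssim\nm{Vf\cdot Vh}{L^q}$.
\end{lemma}

\begin{proof}
Let $U=|Vf\cdot Vh|$. Since
$$
\overline{\phi_X(u)}=\pi^{-d/4}e^{-|x|^2/2}e^{\scal u{x-i\xi}-|u|^2/2},
$$
the function $e^{|x|^2/2}Vf(x,\xi)$ is entire in $x-i\xi$, and the same holds for
$h$. Hence $(e^{|x|^2}U)^q$ is subharmonic, and
$U(0)^q\lesssim\int_{|X|\le1}U^q\,d\mu$. Applying the same time-frequency shift
to $f$ and $h$, we get $\nm U{L^\infty}\lesssim\nm U{L^q}$. It remains to use
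$\nm U{L^1}\le\nm U{L^\infty}^{1-q}\nm U{L^q}^q$.
\end{proof}

\begin{lemma}\label{lemD}
Let $0<r<\infty$, $1/\bp=1/r+1/\bs$ and $0\le F\in L^\bp(\rr n)$. Then
$F=F_1F_2$ almost everywhere, with $F_1,F_2\ge0$, $\nm{F_1}{L^r}\le1$ and
$\nm{F_2}{L^\bs}\le\nm F{L^\bp}$.
\end{lemma}

\begin{proof}
Let $F^{(0)}=F$, let $F^{(m)}$ be the $L^{p_m}$ quasi-norm of $F^{(m-1)}$ in the
$m$th variable, and let $u_m=F^{(m-1)}/F^{(m)}$, with $0/0=0$. Then
$F=\nm F{L^\bp}\prod_mu_m$ almost everywhere. The factor $u_m$ does not depend on
the first $m-1$ variables, and its $L^{p_m}$ quasi-norm in the $m$th variable is
at most one. Put
$$
F_1=\prod_mu_m^{p_m/r}\quad\text{and}\quad F_2=\nm F{L^\bp}\prod_mu_m^{p_m/s_m},
$$
where $u_m^0=1$. The estimates follow by taking one variable at a time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $T=\op_t(a)$, $f\in M^{\bp_1}_{(\omega_1)}$, $F=|J_1f|$ and
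$$
A(X)=\int|k(X,Y)|F(Y)\,d\mu(Y).
$$
We first prove that
\begin{equation}\label{main}
\nm A{L^{\bp_2}}\lesssim\nm k{p,q}\nm F{L^{\bp_1}} .
\end{equation}
Define $\bs$ by $1/\bs=1/\bp_2-1/p\ge0$. Then \eqref{exp} says that
$1/\bp_1=1/q'+1/\bs$. There is an $F_2\ge0$ with
$\nm{F_2}{L^\bs}\le\nm F{L^{\bp_1}}$ such that
$$
A(X)\lesssim\nm{k(X,X-Z)F_2(X-Z)}{L^q(d\mu(Z))} .
$$
Indeed, for $q>1$ this is Lemma \ref{lemD} with $r=q'$, followed by H\"older's
inequality. For $q\le1$ we take $F_2=F$ and apply Lemma \ref{lemP}, observing
that
$$
|k(X,\cdo)|F=\omega_2(X)\,|V(T^*\phi_X)\cdot Vf| .
$$
Since $q\le\bp_2$, Minkowski's and H\"older's inequalities now give
$$
\nm A{L^{\bp_2}}
\lesssim\big\Vert\,\nm{k(\cdo,\cdo-Z)F_2(\cdo-Z)}{L^{\bp_2}}\big\Vert_{L^q(d\mu(Z))}
\le\nm k{p,q}\nm{F_2}{L^\bs},
$$
which proves \eqref{main}.

\smallskip

\emph{The extension.}
Since $\bp_1\le q'$, Lemmas \ref{lemW} and \ref{lemK} allow us to use
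\eqref{main} also with $(\infty,q',\infty)$ in place of $(p,\bp_1,\bp_2)$. Thus
$A\in L^\infty$. Let
$$
f_n=\int_{|Y|\le n}Vf(Y)\phi_Y\,d\mu(Y)\in\GS .
$$
Then $J_2Tf_n$ is the integral in \eqref{rep}, restricted to $|Y|\le n$. So it is
dominated by $A$ and converges almost everywhere. By \eqref{growth},
\eqref{moyal} and dominated convergence, $Tf_n$ has a limit in $\GS'$, which we
call $Tf$. Testing against $\phi_X$ shows that \eqref{rep} holds for $f$, almost
everywhere. Hence this definition extends the original one, and $|J_2Tf|\le A$.
The asserted estimate follows from \eqref{main} and Lemma \ref{lemK}.

\smallskip

\emph{Uniqueness.}
For the identity operator and $\omega_2=\omega_1$, the kernel is
$J_1\theta_Y(X)=O(e^{R|X-Y|-|X-Y|^2/4})$. Therefore \eqref{main} applies to it,
with $p=\infty$, $q=\min(1,\bp_1)$ and $\bp_2=\bp_1$. It shows that the functions
$J_1f_n$ have a common majorant in $L^{\bp_1}$. By \eqref{moyal}, $f_n\to f$ in
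$\GS'$, so $J_1f_n\to J_1f$ pointwise. If $\max(\bp_1)<\infty$, then $f_n\to f$
in $M^{\bp_1}_{(\omega_1)}$ by dominated convergence, and uniqueness follows.

If $\max(\bp_1)=\infty$, then the bounded sequence $\{f_n\}$ shows that there is
at most one weak$^*$ continuous extension. It remains to see that ours is one.
In this case $q\le1$, so $\nm k{\infty,1}<\infty$. For $g\in\GS$ we have
$$
(Tf,g)=\iint\frac{k(X,Y)\overline{Vg(X)}}{\omega_2(X)}\,J_1f(Y)\,d\mu(X)d\mu(Y),
$$
where the fraction is integrable on $\rr{4d}$. A bounded sequence in
$M^{\bp_1}_{(\omega_1)}$ which converges in $\GS'$ is mapped by $J_1$ to a
uniformly bounded and pointwise convergent sequence, by Lemma \ref{lemW}. The
weak$^*$ continuity follows by dominated convergence.
\end{proof}

\begin{rem}
The same arguments give the matrix estimates in
\cite[Theorems 2.3 and 2.5]{To17}. For a matrix $(a(j,l))$ indexed by a lattice,
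let $\mu$ be the counting measure, $J_jf=\omega_jf$ and
$k(j,l)=\omega_2(j)a(j,l)/\omega_1(l)$. Lemmas \ref{lemW} and \ref{lemP} are
replaced by the inclusions between the $\ell^p$ spaces, and the $\theta_l$ form
an orthonormal basis. The proofs of \eqref{A} and \eqref{main} then apply, with
all constants equal to one.
\end{rem}

\end{document}
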